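# Spiral wave chimeras under local coupling: existence on the plane, onset and direction of propagation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A spiral wave chimera has entrained arms and a desynchronized core. Li and Dierckx observed such states, with inward propagation, in simulations of a three-component FitzHugh–Nagumo system in which only one inhibitor diffuses. We prove that they exist in this system on the infinite plane, as exact rotating solutions whose core oscillators are distributed according to invariant measures. No phase reduction, truncated amplitude equation or adiabatic elimination is used. The proof covers a wedge of the $(a,\epsilon_2)$ parameter plane at small $\epsilon_2$, and the other constants may keep their simulated values. The core is present exactly when $a>\epsilon_1$, and its radius scales as $(a-\epsilon_1)^{1/2}$. The waves travel inward if $c<8(b-\epsilon_1)$ and outward if $c>8(b-\epsilon_1)$.

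## I. Introduction

Identical oscillators with identical coupling need not behave alike. In a chimera state, part of the population is entrained while the rest drifts [1,2]. In two dimensions, the entrained part can form a spiral around an incoherent core. Shima and Kuramoto found this pattern under nonlocal coupling and described it by a self-consistency equation, which they solved numerically [3]. Phase models were later treated by perturbation theory [4] and stability analysis [5], and the pattern has been realized with chemical oscillators [6].

Nonlocal coupling turned out to be unnecessary. Laing found one-dimensional chimeras in locally coupled networks [7]. Li and Dierckx found spiral wave chimeras in a reaction-diffusion (RD) system whose diffusing component is too slow to be eliminated [8]. Their simulations show inward propagation, and a core that grows continuously from a threshold almost independent of the rate constant of that component. Later work examined the mechanism and breakup of these states [9] and found other chimeras in continuous media [10].

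The evidence for spiral chimeras in this RD system remains numerical. The planar existence theorems known to us concern spirals with a coherent core. They cover $\lambda$–$\omega$ and Ginzburg–Landau equations with small twist [11,12], RD systems near a Hopf point [13], and nonlocally coupled media [14]. The last of these works is presented as a first step toward spiral chimeras.

In this work, we construct spiral wave chimeras for the full equations of Ref. [8] on the plane. We prove that they are asymptotically Archimedean, and we determine their direction of propagation, their threshold and their core structure.

## II. Reaction-Diffusion Model and Methods

*Model description.* The system of Ref. [8] is

$$
\begin{aligned}
\partial_tX&=\phi(aX-\alpha X^3-bY-cZ)+D_X\nabla^2X,\\
\partial_tY&=\phi\epsilon_1(X-Y),\\
\tau\partial_tZ&=\phi\epsilon_2(X-Z)+D_Z\nabla^2Z .
\end{aligned}\tag{1}
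$$

We set $D_X=0$ until the end of Sec. III. All other constants are positive, and all except $a$ and $\epsilon_2$ are fixed, with

$$b\ge3\epsilon_1,\qquad c\ne8(b-\epsilon_1).\tag{2}$$

The values $b=3$, $c=3.5$, $\epsilon_1=1$ of Ref. [8] satisfy (2). Put $\omega=\sqrt{\epsilon_1(b-\epsilon_1)}$ and

$$\beta=\frac{\epsilon_1}{\omega},\qquad \kappa=\frac{\omega}{c},\qquad \varepsilon=\frac{c\epsilon_2}{\tau\omega^2},\qquad \mu=\frac{a-\epsilon_1}{\omega\varepsilon}.$$

Then (2) reads $\beta^2\le1/2$ and $8\kappa\ne\beta$. Measure time in units of $1/(\phi\omega)$, length in units of $\sqrt{D_Z/(\tau\phi\omega)}$, and concentrations in units of $\sqrt{\varepsilon\omega/(3\alpha)}$. With $Z=\kappa\varepsilon W$, Eqs. (1) become

$$\dot X=\beta X-(\beta+\beta^{-1})Y+\varepsilon f,\qquad \dot Y=\beta(X-Y),\qquad f=\mu X-\tfrac13X^3-W,\tag{3}$$

$$\dot W=\nabla^2W-\kappa\varepsilon W+X.\tag{4}$$

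Below, $C$ denotes constants depending only on $\beta$ and $\kappa$, and $o(1)$ refers to $(\varepsilon,\mu)\to0$.

*Rotating solutions.* In polar coordinates we seek

$$W=2\rho(r)\cos s+z(r,s),\qquad s=\Omega t+\Theta,\qquad \Theta=\theta+\vartheta(r),\qquad w=\vartheta'.$$

In an ordinary solution, Eq. (4) would force $X$ to rotate rigidly with $W$, so no oscillator could drift. As in Ref. [3], a stationary chimera must therefore be described statistically.

A *rotating solution* consists of such a $W$ and probability measures $m_{r,s}$ on the $(X,Y)$ plane. These are measurable in $r$ and $2\pi$-periodic in $s$, with uniformly bounded supports. We require that the flow of (3) transport $m_{r,s}$, and that (4) hold weakly with $X$ replaced by its mean $\bar X=\int X\,dm_{r,s}$. Point masses give ordinary solutions. Proposition 3 shows that the other solutions constructed here are limits of ordinary ones.

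Let $H$ be the space of real $F\in H^1(\mathbb R/2\pi\mathbb Z)$ with $F(s+\pi)=-F(s)$, with norm $\|\cdot\|$. Write $F_n$ for the Fourier coefficients, $F^\perp$ for the part with $|n|\ge3$, $\langle\cdot\rangle$ for the average over $s$, and $T_\Theta F=F(\cdot+\Theta)$. We take $z=z^\perp$ and $\bar X$ in $H$. With

$$V=w^2+r^{-2},\qquad S=\bar X_1-(i\Omega+\kappa\varepsilon)\rho,$$

Eq. (4) becomes

$$\rho''+\rho'/r-V\rho+\operatorname{Re}S=0,\qquad (r\rho^2w)'=-r\rho\operatorname{Im}S,\tag{5}$$

$$(\Omega\partial_s+\kappa\varepsilon-\nabla^2)\,T_\Theta z=T_\Theta\bar X^\perp.\tag{6}$$

For bounded solutions the singularity at the origin is removable.

The $n$th harmonic of (6) has Green function $K_0(\lambda_n|x|)/2\pi$, where $\lambda_n^2=\kappa\varepsilon+in\Omega$ and $\operatorname{Re}\lambda_n\ge|\lambda_n|/\sqrt2\ge1$ for $\Omega$ near 1. This kernel and its gradient are bounded by $Ce^{-|x|/2}/|x|$, uniformly in $n$. Hence, if $|w|\le C$ and $\|\bar X^\perp\|_{H^2}\le C\varepsilon$, Eq. (6) has a unique bounded solution, and

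$$\|z\|_{H^2}+\|\partial_rz\|\le C\varepsilon,\qquad z(0,\cdot)=0.\tag{7}$$

The last equality follows from rotational symmetry.

*Order parameter.* We measure incoherence by the local variance

$$\Sigma(r)=\Big\langle\int(X-\bar X)^2\,dm_{r,s}\Big\rangle .$$

The core is the set where $\Sigma>0$.

*Response of one oscillator.* Consider (3) with $W=2\rho\cos s+z(s)$ and $s=\Omega t$, where $0\le\rho\le1$ and $\|z\|\le1$. Parametrize the frequency by

$$\Omega^2-1=\varepsilon\nu(\Omega^2+\beta^2).$$

Eliminating $Y$ gives $\ddot X+X=\varepsilon(\dot f+\beta f)$. A solution $X\in H$ is therefore characterized by

$$f_1=-\nu(\beta-i\Omega)X_1,\qquad X_n=\varepsilon\,\frac{\beta+in\Omega}{1-n^2\Omega^2}\,f_n\quad(|n|\ge3).\tag{8}$$

At $\varepsilon=\mu=0$ and $\nu=1$ these equations say that $X^\perp=0$ and

$$\rho=(u-i)X_1,\qquad u=\beta-|X_1|^2,\qquad\text{so that}\qquad\rho^2=(\beta-u)(1+u^2).$$

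The real Jacobian of $X_1\mapsto(u-i)X_1$ is $1-2\beta u+3u^2\ge5/6$. Thus $u$ is a smooth decreasing function of $\rho^2$.

For small $\varepsilon$, $\mu$ and $\nu-1$, the implicit function theorem gives a *locked orbit* $X^L(\rho,z,\nu)\in H$. It is smooth in all parameters, with bounded derivatives, and $X^L(0,0,\nu)=0$. At $\varepsilon=0$ it is a pure first harmonic independent of $z$. Hence $(X^L)^\perp$ and $\partial_zX^L$ are $O(\varepsilon)$, as are their derivatives in $(\rho,z,\nu)$. At leading order the locked orbit gives $S=\rho(P-iQ)$, where

$$P(\rho)=\frac{u}{1+u^2},\qquad Q(\rho)=\frac{u^2}{1+u^2}.$$

To describe other orbits, write $X=2\operatorname{Re}(Be^{is})$ and $Y=2\operatorname{Re}[\beta Be^{is}/(\beta+i)]$. Then

$$\Omega\,dB/ds=i(1-\Omega)B+\varepsilon\gamma e^{-is}f,\qquad \gamma=(1-i\beta)/2 .$$

This equation has period $\pi$ in $s$. Let $\Phi$ be its period map, $B^L(s)$ the locked orbit, and $B_*=B^L(0)$. Put

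$$E=\mu-\langle(X^L)^2\rangle,\qquad \varpi=(1+\beta^2)/2 .$$

**Lemma 1.** Let $\varepsilon>0$ and $|\mu|$ be small, and let $|\nu-1|\le\varepsilon^{1/2}$.

(a) If $E\le0$, the locked orbit attracts. In this case let $\mathcal M$ consist of the point mass at $B_*$.

(b) If $E>0$, it repels. There is a coordinate $\xi=(1+o(1))(B-B_*)$ in which the annulus $E/4\le|\xi|^2\le4E$ is forward invariant and absorbs all other nearby orbits. Let $\mathcal M$ be the set of $\Phi$-invariant probability measures on this annulus. On their supports $|\xi|^2=(1+o(1))E$, and $\Phi$ turns $\xi$ by the angle $-\pi\varepsilon\varpi(1+o(1))$.

(c) The means $\bar X(s)$ generated by $\mathcal M$ form a nonempty compact convex set $\mathcal X(\rho,z,\nu)\subset H$, which has a closed graph in $(\rho,z,\nu)$. Its elements satisfy

$$\|\bar X^\perp\|_{H^2}\le C_1\varepsilon,\qquad |S-\rho(P-iQ)|\le\eta:=C_1(\varepsilon+|\mu|)^{1/2}.\tag{9}$$

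*Proof.* Integration over one period gives $\Phi=\mathrm{id}+\pi\varepsilon(\mathcal F+O(\varepsilon))$, with all derivatives on bounded sets, where

$$\mathcal F(B)=\gamma[(\mu+\nu\beta-i\nu-|B|^2)B-\rho].$$

Thus $D\Phi(B_*)=e^{\pi\varepsilon M}$ with $\det M=|\gamma|^2(1-2\beta u+3u^2)+o(1)>0$. The divergence of (3) is $\varepsilon(\mu-X^2)$, so Liouville's formula gives exactly $\operatorname{tr}M=E/\Omega$. This settles stability when $E\ne0$.

If $E\ge0$, then $\rho=o(1)$. Hence $(\Phi-\mathrm{id})/\pi\varepsilon$ tends to $-i\varpi B-\gamma|B|^2B$, and the multipliers $\lambda_*,\bar\lambda_*$ satisfy $\arg\lambda_*=-\pi\varepsilon\varpi(1+o(1))$.

As in the Neimark–Sacker normal form [15], diagonalize the linear part and remove the quadratic and cubic monomials other than $|\xi|^2\xi$. Their coefficients are $o(\varepsilon)$. The divisors $\lambda_*^j\bar\lambda_*^l-\lambda_*$, with $j-l\ne1$, have modulus at least $\varepsilon/C$. The coordinate change therefore tends to the identity, and it is continuous in the parameters. It gives

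$$\Phi(\xi)=\lambda_*\xi\big[1-\pi\varepsilon\big((\gamma+o(1))|\xi|^2+O(|\xi|^3)\big)\big],$$

$$\ln|\Phi(\xi)/\xi|^2=\pi\varepsilon\big[E/\Omega-(1+o(1))|\xi|^2+O(|\xi|^3)\big].$$

These formulas prove (b) and the case $E=0$ of (a).

The set $\mathcal M$ is convex and compact, and it is nonempty by the Krylov–Bogolyubov theorem. Invariance passes to weak limits, and the annulus shrinks to $B_*$ as $E\downarrow0$, so the graph is closed. The mean is continuous in the measure and the parameters, and affine in the measure.

Averaging (3) shows that $\bar X$ satisfies (8) with $f$ replaced by its mean, which is bounded in $H$. This gives the first bound in (9). The second follows from $\bar X-X^L=O(|\mu|^{1/2})$. ∎

*Uniform oscillation and twist.* For $\rho\ge\sqrt\beta/2$ define

$$\Lambda(\rho,z,\nu)=X_1^L/\rho-i\Omega-\kappa\varepsilon .$$

A uniform oscillation solves $\Lambda=0$ and $z_n=X_n^L/(in\Omega+\kappa\varepsilon)$. At $\varepsilon=0$ the solution is $\rho^2=\beta+\mu$, $z=0$, $\nu=1$. There $\partial_\rho\Lambda=-2\rho$ and $\operatorname{Im}\partial_\nu\Lambda=-1$. It therefore continues to a solution $(\rho_0,z_0,\nu_0)$ with $\nu_0=1+O(\varepsilon)$ and $\|z_0\|_{H^3}=O(\varepsilon)$. Denote its locked orbit by $X^0$.

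**Lemma 2.** At $(\rho_0,z_0,\nu_0)$,

$$q:=-\frac{\operatorname{Im}\partial_\rho\Lambda}{\operatorname{Re}\partial_\rho\Lambda}=\frac\varepsilon4(8\kappa-\beta-\mu)+O(\varepsilon^2).\tag{10}$$

*Proof.* Fix $z=z_0$ and $\nu=\nu_0$, and write $A=X_1^L$. Equation (8) gives $X_3^L=\varepsilon(\beta+3i)A^3/24+O(\varepsilon^2)$. The first harmonic of $(X^L)^3/3$ is $|A|^2A+\bar A^2X_3^L+O(\varepsilon^2)$. Hence

$$N:=\rho/A=\mu+\nu\beta-i\nu\Omega-|A|^2-\varepsilon(\beta+3i)|A|^4/24+O(\varepsilon^2),$$

and this expansion may be differentiated in $\rho$. At $\rho_0$ we have $1/N=i\Omega+\kappa\varepsilon$, so

$$\partial_\rho\Lambda=-\frac{\partial_\rho N}{N^2}=-\Omega^2\,\partial_\rho|A|^2\Big[1-2i\kappa\varepsilon+\frac{\varepsilon(\beta+3i)|A|^2}{12}+O(\varepsilon^2)\Big].$$

Insert $|A|^2=\beta+\mu+O(\varepsilon)$. ∎

By (2), $h:=|q|$ lies between $\varepsilon/C$ and $C\varepsilon$. At the uniform oscillation, the function $-\operatorname{Im}\Lambda-q\operatorname{Re}\Lambda$ vanishes together with its $\rho$-derivative, and its $\nu$-derivative is $1+O(\varepsilon)$. For $0<k\le\varepsilon^2$ we can therefore choose $\nu(k)=\nu_0+O(\varepsilon k^2)$, continuous in $k$, so that at $\nu=\nu(k)$

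$$-\operatorname{Im}\Lambda=q(\operatorname{Re}\Lambda-k^2)+G(\rho,z),\qquad G(\rho_0,z_0)=0,\tag{11}$$

$$|\partial_\rho G|\le C(|\rho-\rho_0|+\varepsilon\|z-z_0\|+k^2),\qquad\|\partial_zG\|\le C\varepsilon.\tag{12}$$

From now on $k$ replaces the frequency as the unknown.

## III. Results

*Existence of the spiral with inhibitor diffusion only.*

**Theorem 1.** Assume (2). There is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$ and $|\mu|<\varepsilon_0$, Eqs. (3) and (4) have a rotating solution on $\mathbb R^2$ with the following properties.

1. Its measures are those of Lemma 1. Moreover $\rho(0)=0$, $\rho(r)\ge\min(r,1)/C$, and $\Omega=1+\varpi\varepsilon+O(\varepsilon^2)$.
2. As $r\to\infty$, $(\rho,w,z)$ converges to the data of an exact plane wave. The wavenumber $k_\infty=\lim w$ satisfies $e^{-C/\varepsilon}\le|k_\infty|\le e^{-1/(C\varepsilon)}$.
3. The radial phase velocity $-\Omega/k_\infty$ points inward if $c<8(b-\epsilon_1)$ and outward if $c>8(b-\epsilon_1)$.

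*Proof.* We solve a truncated problem and then show that no truncation is active.

**Step 1. The truncated problem.** Put

$$P_0=\frac{\beta}{1+\beta^2},\qquad\zeta=P_0r^2,\qquad\chi=\frac{\zeta}{\zeta+6},\qquad J=\sqrt{2\chi+3\chi^2},$$

$$\rho_-=\sqrt{\beta\chi}\,e^{-\eta_1(L+e^{-r})},\qquad\rho_+=\sqrt\beta+L\eta_1,\qquad w_+=\sqrt{J^2/r^2+\varepsilon^4},$$

$$k_-=e^{-7/h},\qquad k_+=e^{-\delta_0/h},\qquad r_1=1/k_+ .$$

Here $\eta_1$ is a fixed multiple of $\eta$. This multiple, $L$ and $\delta_0\in(0,1/2)$ are chosen below, independently of $\varepsilon$ and $\mu$.

Let $\mathcal K$ be the set of $(\rho,w,\bar X,k)$ such that

- $\rho(0)=0$ and $\|\rho\|_{C^{1,1/2}[0,\infty)}\le C_2$;
- $|w|\le w_+$ and $|w'|\le C_3(1+1/r)$;
- $\bar X:(0,\infty)\to H$ is measurable, $|\bar X_1|\le2$, and $\|\bar X^\perp\|_{H^2}\le C_1\varepsilon$;
- $k_-\le k\le k_+$.

Give the first three factors the topologies of $C^1_{\rm loc}[0,\infty)$, $C_{\rm loc}(0,\infty)$ and weak $L^2(e^{-r}dr;H)$. Then $\mathcal K$ is compact and convex.

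Given a point of $\mathcal K$, let $z$ solve (6). Let $\rho_c$ be $\rho$ clipped to $[\rho_-,\rho_+]$, and form $S$ with $\rho_c$ in place of $\rho$. Define

$$\tilde w(r)=-\frac1r\int_0^r\frac{\operatorname{Im}S+2\rho'w}{\rho_c}\,r'dr',\qquad p=\frac{\rho'}{\rho_c},\qquad y=\operatorname{sgn}(q)(\tilde w+qp),$$

$$\Pi=\int_{r_1}^\infty e^{-r}(y-\varepsilon^2/2)_+\,dr-\int_{2/k}^\infty e^{-r}(k/2-y)_+\,dr .$$

We assign new values as follows.

- The new amplitude is the bounded solution of $-\hat\rho''-\hat\rho'/r+(1+r^{-2})\hat\rho=(1-w^2)\rho_c+\operatorname{Re}S$.
- The new $w$ is $\tilde w$ clipped to $[-w_+,w_+]$.
- The new $\bar X$ is any measurable selection of $\mathcal X(\rho_c(r),z(r),\nu(k))$.
- The new $k$ is $k+\Pi$ clipped to $[k_-,k_+]$.

The first operation applies $(1-\nabla^2)^{-1}$ to a bounded radial function times $e^{i\theta}$. Elliptic estimates therefore fix $C_2$. Since $\rho_c\ge\min(r,1)/C$, we have $|\tilde w|\le C(1+r)$ and $|\tilde w'|\le C(1+1/r)$, which fixes $C_3$. So $\mathcal K$ is mapped into itself.

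The three single-valued components are continuous. By (7) and the Green representation, so is $z(r)$ for each $r$. Selections exist by the measurable selection theorem [16]. The selection map has convex values and a closed graph, by Lemma 1(c) and Mazur's lemma.

The Kakutani–Fan–Glicksberg theorem states that a closed-graph self-correspondence of a nonempty compact convex set in a locally convex Hausdorff space, with nonempty convex values, has a fixed point [16]. We take such a point. It satisfies (9) with $\rho_c$ in place of $\rho$.

**Step 2. The amplitude is not clipped.** For $\rho\le\sqrt\beta$ put $x=\rho^2/\beta$ and $\sigma=u/\beta\in[0,1]$. Then $1-x=\sigma[1-\beta^2\sigma(1-\sigma)]$. Since $\beta^2\le1/2$, this gives $\sigma^2(1-\sigma)\le(1-x)^2\le\sigma^2$. Also $\rho^2Q=\beta^3\sigma^2(1-\sigma)$. Consequently

$$P_0(1-x)\le P\le P_0,\qquad Q\le\beta P_0,\qquad\rho^2Q\le\beta^3\min\{4/27,(1-x)^2\}.\tag{13}$$

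Differentiation gives $r^2\nabla^2\sqrt\chi=(1-4\chi+3\chi^2)\sqrt\chi$, while $r^2P_0(1-\chi)=6\chi$. The two coefficients add up to $1+J^2$. The exponential factor in $\rho_-$ adds at least $\eta_1e^{-r}(1/r-1)\ge\eta_1(1/r-2)$ to $\nabla^2\rho_-/\rho_-$.

Choose $\eta_1/\eta$ so large that $2\eta/\sqrt{\beta\chi}+\varepsilon^4\le\eta_1(1+1/r)/2$. For small $\eta$ we have $\rho_-\ge\sqrt{\beta\chi}/2$. Wherever $\rho_c=\rho_-$, it follows that

$$\frac{\nabla^2\rho_--V\rho_-+\operatorname{Re}S}{\rho_-}\ge\eta_1\Big(\frac1{2r}-\frac52+LP_0\chi\Big).$$

For large $L$ the right side is nonnegative for all $r$. Also, $P$ crosses zero with negative slope at $\sqrt\beta$. Hence for large $L$ we have $\operatorname{Re}S<0$ wherever $\rho_c=\rho_+$.

On an interval where $\rho<\rho_-$ or $\rho>\rho_+$, the excess $|\rho-\rho_c|$ is thus a bounded subsolution of $-\nabla^2+1+r^{-2}$. It vanishes at the finite endpoints. The maximum principle excludes such intervals, so $\rho=\rho_c$ and the first equation of (5) holds.

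**Step 3. The phase gradient is not clipped on bounded intervals.** We show, for each fixed $R$, that

$$|r\tilde w|\le(0.95+C_R\eta)J\qquad(0<r\le R).\tag{14}$$

Let first $\zeta\le3/2$, that is, $\chi\le1/5$. The function $n=r\rho'/\rho$ starts at 1 and satisfies $rn'\ge1-n^2-\zeta-C\eta r$. Hence $n\ge1-\zeta/2-C\eta>0$. Since $w$ and $\tilde w$ have the same sign, the term $2\rho'w$ can only decrease $|r\tilde w|$. Therefore $|r\tilde w|\le\beta\zeta/2+C\eta r$. Here

$$(\beta\zeta/2)^2\le\zeta^2/8\le\tfrac{45}{32}\chi\le0.9J^2 .$$

For $\zeta\ge3/2$, the second equation of (5) holds as long as $\tilde w=w$. By (9), (13) and Step 2,

$$|rw|\le I+C_R\eta,\qquad I=\frac{\beta(1+\beta^2)}{2\chi}\int_0^\zeta\min\{4/27,(1-\chi(\zeta'))^2\}\,d\zeta' .$$

Note that $\beta^2(1+\beta^2)^2/4\le9/32$ and $\zeta=6\chi/(1-\chi)$.

For $1/5\le\chi\le3/5$ we obtain $I^2\le2/[9(1-\chi)^2]$. The function $J^2(1-\chi)^2$ is log-concave and exceeds $0.33$ at both endpoints. So $I^2\le0.9J^2$ on this interval.

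For $\chi\ge3/5$, split the integral at $\zeta'=9$. It is at most $6\chi-34/15\le(135/34)\chi^2$. Hence $I^2\le4.5\chi^2\le0.9J^2$.

Continuation in $r$ proves (14), and $w=\tilde w$ on $(0,R]$ for small $\eta$.

**Step 4. Estimates away from the core.** Fix $R_0\ge1$ such that $\rho\ge\sqrt\beta/2$ for $r\ge R_0$. There $E<0$, so $S=\rho\Lambda$. Put

$$v=\rho-\rho_0,\qquad \mathcal V=w^2+k^2+(1+r)^{-2}.$$

We claim that

$$|v|+|v'|+|w'|\le C\mathcal V,\qquad\|z-z_0\|\le C\varepsilon\mathcal V\qquad(r\ge R_0).\tag{15}$$

For a bounded function $F$ and a small fixed $\lambda\in(0,1/2)$, let $F^\sharp(r)=\sup_{r'}e^{-\lambda|r-r'|}|F(r')|$, using the norm for $H$-valued $F$. Then $(F^\sharp)^\sharp=F^\sharp$.

On the relevant range of $\rho$ we have $\partial_\rho\operatorname{Re}\Lambda=P'+o(1)\le-1/C$. The amplitude equation therefore reads

$$-v''-v'/r+g(r)v=O(\mathcal V+\varepsilon\|z-z_0\|),\qquad 1/C\le g\le C .$$

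Compare $v$ with multiples of $\cosh\lambda(r-r_*)$ for each $r_*\ge R_0$, and then use the equation to bound $v'$. This yields

$$(|v|+|v'|)^\sharp\le C\mathcal V^\sharp+C\varepsilon(z-z_0)^\sharp.\tag{16}$$

The boundary value at $R_0$ and the range $r\le R_0$ are covered because $\mathcal V\ge1/C$ there.

Almost everywhere on $r\ge R_0$,

$$|w'+w/r|\le C(\mathcal V+|v|+|v'|+\|z-z_0\|).\tag{17}$$

Where $w=\tilde w$, this follows from the definition of $\tilde w$. Where $w=\pm w_+$, it follows from $|w_+'|\le C/r^2$.

Let $\psi(r)$ be a cutoff that rises from 0 to 1 on $[R_0,R_0+1]$. The operator in (6) maps $T_\Theta(z-\psi z_0)$ to $T_\Theta F$, where $F=O(\varepsilon)$ for $r\le R_0+1$ and otherwise

$$F=(X^L-X^0)^\perp+(w'+w/r)\partial_sz_0+V\partial_s^2z_0 .\tag{18}$$

The kernel bound and (17) give $(z-z_0)^\sharp\le C\varepsilon(\mathcal V+|v|+|v'|+\|z-z_0\|)^\sharp$. Together with (16), this proves (15) with $\mathcal V^\sharp$ in place of $\mathcal V$.

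It remains to show that $\mathcal V^\sharp\le C\mathcal V$. We now have $|\mathcal V'|\le C\mathcal V^{1/2}\mathcal V^\sharp$ and $\mathcal V^{1/2}\le C/r+2\varepsilon^2$. Thus $|\mathcal V'|\le\lambda\mathcal V^\sharp/2$ beyond a fixed radius $R_1$.

Suppose the supremum defining $\mathcal V^\sharp(r)$ is attained at $r_*>R_1$, with $r_*\ne r$. The triangle inequality gives $\mathcal V^\sharp(r_*)=\mathcal V(r_*)$, so $|(\ln\mathcal V)'|<\lambda$ near $r_*$. Moving $r_*$ toward $r$ then increases the value, a contradiction. Hence

$$\mathcal V^\sharp(r)\le\max\{\mathcal V(r),Ce^{-\lambda r}\}\le C\mathcal V(r),$$

and (15) follows.

For $r\ge R_0$ we have

$$\tilde w'+\tilde w/r=-\operatorname{Im}\Lambda-2pw,\qquad p'+p/r=V-\operatorname{Re}\Lambda-p^2 .$$

By (11), $\operatorname{Re}\Lambda$ cancels from the equation for $y$:

$$y'+y/r=h(V-k^2)+\operatorname{sgn}(q)\,\mathcal E,\qquad\mathcal E=G-2pw-qp^2.\tag{19}$$

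Equations (12) and (15) give

$$|\mathcal E|\le C(\varepsilon^2\mathcal V+\mathcal V^{3/2}),\qquad|y-\operatorname{sgn}(q)\tilde w|\le Ch\mathcal V.\tag{20}$$

**Step 5. Selection of the wavenumber.** Take $R\ge R_0$ with $J(R)>2.2$, which is possible because $J\uparrow\sqrt5$. By (14), $|Rw(R)|\le2.13$.

On $[R,6r_1]$, as long as $|r\tilde w|\le2.2$, we have $w=\tilde w$ and $\mathcal V\le C/r^2$. Then (19) gives $|(ry)'|\le C(h/r+r^{-2})$, and so

$$|r\tilde w|\le2.13+C(1/R+\delta_0+h).$$

This $C$ is independent of $R$ and $\delta_0$. Fix $R$ large and $\delta_0$ small. For small $\varepsilon$ and $\mu$, continuation shows that $w=\tilde w$ and $|rw|<2.2$ up to $6r_1$.

For $r\ge r_1$ we have $\mathcal V^{1/2}\le2\varepsilon^2$. Wherever $|y|\le\varepsilon^2/2$, Eq. (20) shows that $w=\tilde w$, and (19) becomes

$$y'=-y/r+h\big[y^2+r^{-2}-k^2+O(\varepsilon)(y^2+r^{-2}+k^2)\big].\tag{21}$$

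Both $k$ and $1/r_1$ are exponentially small, so $y'>0$ at $y=\pm\varepsilon^2/2$. In particular, $y>-\varepsilon^2/2$ throughout. Also $y'<0$ at $y=k/2$ when $r\ge2/k$.

Say that an *upper escape* occurs if $y\ge\varepsilon^2/2$ at some $r\ge r_1$. Say that a *lower escape* occurs if $y\le k/2$ at some $r\ge2/k$. After an escape, its inequality holds strictly for all larger $r$. The two escapes are therefore mutually exclusive. An upper escape gives $\Pi>0$, and a lower escape gives $\Pi<0$.

If $k=k_+$, then $|y(6r_1)|\le(2.2+o(1))k/6<k/2$. So $\Pi<0$, and $k$ is not fixed.

If $k=k_-$ and there is no upper escape, then $j=ry$ satisfies $rj'\ge h(1+j^2)/2$ on $[r_1,1/(2k)]$. So $\arctan j$ increases by at least $(7-\delta_0-h\ln2)/2>\pi$, which is impossible. Thus $\Pi>0$, and again $k$ is not fixed.

At the fixed point, therefore, $k_-<k<k_+$ and $\Pi=0$. Neither escape occurs, $w=\tilde w$ everywhere, and (5) and (6) hold. Selecting measurably an element of $\mathcal M$ with mean $\bar X(r)$ gives a rotating solution with property 1.

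If $y\ge2k$ at some $r\ge2/(hk)$, then $y'\ge hy^2/4$ until an upper escape occurs. This is excluded, so

$$k/3\le\operatorname{sgn}(q)\,w\le3k\qquad\text{for all large }r.\tag{22}$$

**Step 6. Convergence to a plane wave.** As $r_n\to\infty$, the translates $(\rho,w,z)(r_n+\cdot)$ have locally convergent subsequences. Each limit solves the one-dimensional versions of (5) and (6) on $\mathbb R$. It satisfies (22), and it satisfies (15) with $\mathcal V$ replaced by $10k^2$. We show that only one solution has these properties.

By (18), without the terms in $1/r$, each such solution obeys

$$z(r)-z_0=\int_{\mathbb R}K(x)\,T_{\vartheta(r+x)-\vartheta(r)}F(r+x)\,dx,\qquad\|F\|\le C\varepsilon k^2 .$$

Here $K$ acts on the $n$th harmonic as $K_n(x)=e^{-\lambda_n|x|}/2\lambda_n$. Both $|K_n|$ and $|nxK_n|$ are at most $Ce^{-|x|/2}$.

Let $\delta$ denote the difference of two solutions and $|\cdot|_\infty$ the supremum norm in $r$. Put $D=|\delta\rho|_\infty+|\delta\rho'|_\infty$. The maximum principle for the amplitude, the phase equation and the integral above give, respectively,

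$$
\begin{aligned}
D&\le C(k|\delta w|_\infty+\varepsilon|\delta z|_\infty),\\
|\delta w'|_\infty&\le C(D+|\delta z|_\infty+k|\delta w|_\infty),\\
|\delta z|_\infty&\le C\varepsilon(D+|\delta z|_\infty+|\delta w'|_\infty+k|\delta w|_\infty).
\end{aligned}
$$

Hence $D\le Ck|\delta w|_\infty$ and $|\delta z|_\infty\le C\varepsilon k|\delta w|_\infty$. By (12), $|\delta\mathcal E|_\infty\le C\varepsilon^2k|\delta w|_\infty$. Also $\delta y=\operatorname{sgn}(q)\delta w+O(\varepsilon k)|\delta w|_\infty$. Equation (19) now gives

$$\delta y'=h|w^{(1)}+w^{(2)}|\,\delta y+O(\varepsilon^2k)|\delta y|_\infty .$$

The coefficient of $\delta y$ is at least $2hk/3$. Integrating backward from $+\infty$ yields $|\delta y|_\infty\le C\varepsilon|\delta y|_\infty$, so all differences vanish.

The unique limit equals its own translates and is therefore constant. This proves convergence to a plane wave. Equation (22) gives the bounds on $k_\infty$ and shows that $k_\infty$ has the sign of $q$. By (10), this is the sign of $8\kappa-\beta$, and hence of $8(b-\epsilon_1)-c$. ∎

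*Dependence of the core on the local dynamics.* We now determine when these spirals are chimeras.

**Theorem 2.** For $\varepsilon_0$ small enough, the solutions constructed in Theorem 1 have the following properties.

1. If $a\le\epsilon_1$, the solution is an ordinary spiral wave, with $\Sigma\equiv0$.

2. If $a>\epsilon_1$, the core is a disc $r<R_c$, and every oscillator outside it follows an attracting locked orbit. With $d=\rho'(0)\in[1/C,C]$,
$$R_c^2=(1+o(1))\frac{(1+\beta^2)\mu}{2d^2},\qquad\Sigma(r)=2\mu\Big(1-\frac{r^2}{R_c^2}+o(1)\Big)\quad(r<R_c).$$
In the original units, the core radius is comparable to $\sqrt{D_Z(a-\epsilon_1)/(\phi c\epsilon_2)}$.

3. At every point of the core and every time, the distribution of $\arg(B-B^L)$ tends weakly to the uniform distribution as $(\varepsilon,\mu)\to0$.

4. Let $a>\epsilon_1$, fix $\iota>0$, and take $\varepsilon$ and $\mu$ small. For $r\le(\sqrt{2/3}-\iota)R_c$, the polar angle of $(X,Y)$ has lower and upper mean frequencies $1+o(\varepsilon)$. It therefore slips without bound relative to the arms. For $r\ge(\sqrt{2/3}+\iota)R_c$, its mean frequency is exactly $\Omega$.

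*Proof.* Steps 1 and 2 give $1/C\le d\le C$ and $\rho'=d+O(r^{1/2})$. By (7), the locked orbit vanishes at $r=0$, and in $H$

$$\partial_rX^L=2d\operatorname{Re}\frac{e^{is}}{\beta-i}+O(r^{1/2}+\varepsilon+|\mu|).$$

Thus $\langle(X^L)^2\rangle$ increases strictly on a fixed interval $[0,r_0]$, where

$$\langle(X^L)^2\rangle=\frac{2d^2r^2}{1+\beta^2}\big[1+O(r^{1/2}+\varepsilon+|\mu|)\big].$$

For $r\ge r_0$ it is at least $1/C$, because $\rho\ge\rho_-$. So $E\le0$ everywhere if $\mu\le0$, which proves part 1. If $\mu>0$, then $E>0$ exactly on a disc of the stated radius, and there $E=\mu(1-r^2/R_c^2+o(1))$.

In this disc, invariance under $\Phi$ and Lemma 1(b) give, for each fixed integer $l\ne0$,

$$\int e^{il\arg\xi}\big(e^{-il\pi\varepsilon\varpi(1+o(1))}-1\big)\,dm=0 .$$

Dividing by $\varepsilon$ shows that $\int e^{il\arg\xi}\,dm=o(1)$. Within one period, $B-B^L$ changes by a relative amount $O(\varepsilon)$. This proves part 3. It also gives $\Sigma=(2+o(1))E$, which completes part 2.

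Finally, the polar angle of $(X,Y)$ differs from $s+\arg B$ by a bounded amount. In the core,

$$|B^L|^2=\mu\Big(\frac{r^2}{2R_c^2}+o(1)\Big),\qquad|B-B^L|^2=\mu\Big(1-\frac{r^2}{R_c^2}+o(1)\Big).$$

The sum $B$ winds with its larger summand, and the two sizes cross at $r^2/R_c^2=2/3+o(1)$. The summand $B^L$ does not wind, whereas $B-B^L$ winds at rate $-\varepsilon\varpi(1+o(1))$. Since $\Omega=1+\varepsilon\varpi+O(\varepsilon^2)$, part 4 follows. ∎

*Ordinary solutions and finite activator diffusion.* The measures describe fine spatial mixing of oscillator states, in the following precise sense.

**Proposition 3.** Fix a chimera from Theorem 2 and a time $T$. There are bounded, uniformly continuous initial data and numbers $D_N>0$, $N=1,2,\dots$, with the following property. For any choices $D_X\in[0,D_N]$, the corresponding ordinary solutions satisfy $W^N\to W$ uniformly on $\mathbb R^2\times[0,T]$. For each $t\le T$ and each continuous $g$, the functions $g(X^N,Y^N)$ converge weakly-$*$ in space to $\int g\,dm_{r,s}$.

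*Proof.* On a bounded domain, every measurable family of probability measures with uniformly bounded supports is generated, in the stated weak sense, by a bounded sequence of functions [17]. Apply this in the core at $t=0$, and use the locked state outside. Changing the functions inside the core, on sets of vanishing measure, makes them uniformly continuous. Set $W^N(\cdot,0)=W(\cdot,0)$.

First take $D_X=0$. Let $(\tilde X^N,\tilde Y^N)$ solve (3) with these data and the prescribed field $W$. By continuity of the flow, this sequence generates $m_{r,s}$ at each time. So $\tilde X^N-\bar X$ is bounded, is supported in the core, and tends weakly to zero.

Its Duhamel integral $e_N$ for (4) tends to zero pointwise. The functions $e_N$ are equicontinuous and decay uniformly at infinity, so the convergence is uniform. While $|W^N-W|\le1$, the oscillators stay bounded on $[0,T]$, and

$$|W^N-W|_\infty(t)\le|e_N|_\infty+\int_0^t|X^N-\tilde X^N|_\infty\,dt',$$

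$$|(X^N,Y^N)-(\tilde X^N,\tilde Y^N)|_\infty(t)\le C_T\int_0^t|W^N-W|_\infty\,dt' .$$

Gronwall's inequality proves the claim for $D_X=0$.

For fixed $N$, the solution depends continuously on $D_X\ge0$, because the heat semigroup is strongly continuous on bounded uniformly continuous functions. Choose $D_N$ so that the change on $[0,T]$ is at most $1/N$. ∎

## IV. Discussion

The theorems establish three observations of Ref. [8] near onset, for the constants $b$, $c$, $\epsilon_1$, $\alpha$, $\tau$ and $\phi$ used there. The almost vertical boundary between spirals and chimeras is, for our solutions, exactly the line $a=\epsilon_1=1$. The core opens continuously, with exponent $1/2$. The waves run inward, because $3.5<16$. We also obtain two further predictions: the direction reverses across $c=8(b-\epsilon_1)$, and the outer third of the core's area is incoherent without slipping in phase.

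Several ingredients come from earlier work. Averaging drifting oscillators over an invariant measure is due to Kuramoto and co-workers [1,3]. Reference [3] also estimated the onset from the instability of the central oscillator; Theorem 2 makes that criterion exact for Eqs. (1). The scaling, with coupling comparable to the distance from the Hopf point, is that of Tanaka and Kuramoto [18]. Comparison functions like $\sqrt\chi$ are familiar from Ginzburg–Landau vortices. The selection of an exponentially small wavenumber through a Riccati equation goes back to Hagan [19]; see Ref. [12] for a rigorous treatment. The link between inward propagation and nonlinear dispersion is explained in Ref. [20].

Three features prevent a direct use of the existence results for smooth spirals. First, the mean response in the core may be set-valued, since a forced oscillator can have several invariant measures. Second, the local twist $Q/P=u$ is of order one near the center, which is why Step 3 needs explicit bounds and $b\ge3\epsilon_1$. Third, the far-field twist vanishes at leading order. Its sign is decided by a competition between the decay of the inhibitor and the third harmonic of the activator, and the latter is absent from a cubic amplitude equation.

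The results have limits. We do not compute $\varepsilon_0$, and we make no claim at the main simulated point of Ref. [8], where $\varepsilon\approx0.26$ and $\mu\approx1.35$. Each oscillator lies in an attracting set of its own forced equation, but we prove neither uniqueness nor collective stability of the pattern. Proposition 3 concerns arbitrary finite times.

## V. Conclusions

We have proved that a locally coupled FitzHugh–Nagumo medium with finite $\tau$ supports Archimedean spiral wave chimeras on the whole plane, as exact, statistically stationary rotating solutions. In the regime considered, the incoherent core appears at $a=\epsilon_1$ and follows a square-root law. The sign of $8(b-\epsilon_1)-c$ decides whether the waves travel toward the core or away from it.
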